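\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\MMC}{MMC}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dist}[1]{\textup{\textsc{Dist}}$_{#1}$}
\newcommand{\PNP}{\mathsf P=\mathsf{NP}}

\title{Approximating Graph Similarity Based on Operator Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell_p$-operator distance between two graphs is the least operator norm of the difference of their adjacency matrices over all vertex alignments. Gervens and Grohe proved that on bounded-degree trees it is NP-hard to approximate within some constant factor, which is at most $3/2$. We rule out every constant factor on bounded-degree trees, and a polynomial factor on arbitrary trees.

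More precisely, let $\alpha=\max\{1/p,1-1/p\}$. For trees of order $n$ and maximum degree $d$ we prove hardness within $\Omega(d^{\alpha/2})$, for all $d$ from a constant up to a fixed power of $n$. We also give an approximation algorithm that matches this bound up to a factor $O(\sqrt{\log n})$, and up to a constant factor when $d$ is a power of $n$. For general graphs of fixed maximum degree $d$ we show that the optimal factor is $\Theta(d)$ for every $p$.
\end{abstract}

\section{Introduction}
Two graphs describing related objects are rarely isomorphic, so one wants to measure how far they are from being isomorphic. A natural method is to align their vertices and inspect the edges on which they disagree. Counting these edges gives the edit distance. Gervens and Grohe~\cite{GG} studied the distances $\dist_p$ that instead apply the $\ell_p$-operator norm to the difference of the aligned adjacency matrices. For $p=1$ and $p=\infty$ this is the \emph{local edit distance}, which minimizes the largest number of mismatched edges at a vertex. For $p=2$ it is the \emph{spectral distance}. We write \Dist{p} for the problem of finding an optimal alignment, and throughout we put
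\[
\alpha:=\max\{1/p,\,1-1/p\}\in[1/2,1].
\]

The main theorem of~\cite{GG} says that, unless $\PNP$, \Dist{p} cannot be approximated on bounded-degree trees within some constant factor. Its proof excludes the factors below $(3/2)^\alpha$. For bounded-degree graphs the same paper excludes the factors below $3^\alpha$, and it achieves the factor $1+2d$ for maximum degree $d$. This leaves open whether the factor has to grow with the degree. We show that it does, even on trees. A \emph{degree bound} is an integer function $d=d(n)$, possibly constant, that is computable in time polynomial in $n$.

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ such that the following holds for $1\le p\le\infty$ and every degree bound with $10^6\le d(n)\le n^\gamma$ for all large $n$. On trees of order $n$ and maximum degree at most $d$, the problem \Dist{p}
\begin{enumerate}
\item has no polynomial time approximation algorithm with a factor smaller than $d^{\alpha/2}/100$, unless $\PNP$;
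\item has a polynomial time approximation algorithm with factor
\[
O\Big(d^{\alpha/2}\cdot\min\Big\{\sqrt{\log n},\ \frac{\log n}{\log d}\Big\}^{\alpha}\Big).
\]
\end{enumerate}
\end{theorem}

Assume $\mathsf P\ne\mathsf{NP}$. Then for every constant $c$ there is a constant $d$ such that the factor $c$ is unattainable on trees of maximum degree $d$, and on arbitrary trees a factor $n^{\Omega(1)}$ is unattainable. For $d=\lfloor n^\beta\rfloor$ with a fixed rational $0<\beta\le\gamma$, the optimal factor is $\Theta(d^{\alpha/2})$. It is $d^{\alpha/2+o(1)}$ whenever $(\log n)^{\omega(1)}\le d\le n^\gamma$. For constant $d$ our bounds on trees do not match (see Section~\ref{sec:conclusion}).

For general graphs of bounded degree, we show that the factor $1+2d$ is optimal up to an absolute constant.

\begin{theorem}\label{thm:graphs}
Let $1\le p\le\infty$ and $d\ge10^6$ be fixed. Unless $\PNP$, \Dist{p} has no polynomial time approximation algorithm with factor $d/10^6$ on graphs of maximum degree at most $d$.
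\end{theorem}

Both theorems also hold for the variant \Dist{|p|}, which ignores the signs of mismatches. We have not optimized the constants. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:hard} and~\ref{sec:alg}, and Theorem~\ref{thm:graphs} in Section~\ref{sec:graphs}.

The difficulty in creating a large gap is the triangle inequality. If a gadget can be shifted by one step at constant cost, then it can be shifted by $k$ steps at cost $O(k)$. Our gadgets therefore represent small integers instead of truth values, and we reduce from the problem of finding a small integer solution to a system of linear equations.

\subsection{Related Work}
Hardness of edit distance and its variants was studied in~\cite{AKKV,GRW,OWWZ}, and additive approximations recently in~\cite{DGNN}. See~\cite{Grohe} for a survey. For $\dist_p$ we know of no NP-hardness factors beyond those of~\cite{GG}. The closest later work is by Breitung, Gervens and Grohe~\cite{BGG}, who exclude factors below $2^\alpha$ for an optimal transport relaxation of $\dist_p$ and study its integrality gap. Their gap examples shift vertices along cycles and chains of similar vertices, and their rounding procedures break long permutation cycles into short ones. Both devices have counterparts here. Breitung, Gervens and P\"orzgen~\cite{BGP} treat norms of distance matrices.

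Our reductions start from lattice problems in the $\ell_\infty$-norm. For constant $d$, Dinur's hardness theorem~\cite{Dinur} suffices. For growing $d$ we use the polynomial gap of Hair and Sahai~\cite{HS}, which builds on a reduction of OpenAI for the closest vector problem and was strengthened in~\cite{HS2}. Encoding linear equations by graph isomorphisms, as in Section~\ref{sec:graphs}, goes back to Cai, F\"urer and Immerman~\cite{CFI} and was applied to robust isomorphism in~\cite{OWWZ}. These gadgets rely on cycles, so trees need a different construction.

\section{Preliminaries}\label{sec:prel}
Graphs are finite, simple and undirected, and logarithms are binary. We compare graphs $G,H$ of the same order. An \emph{alignment} is a bijection $\pi\colon V(G)\to V(H)$, and $G^\pi$ is the image of $G$ under $\pi$. Mappings are composed from right to left. With $A_G$ the adjacency matrix and $\|\cdot\|_p$ the $\ell_p$-operator norm, we let
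\[
\mu_p(\pi):=\|A_{G^\pi}-A_H\|_p,\qquad \dist_p(G,H):=\min_\pi\mu_p(\pi).
\]
Taking entrywise absolute values before applying the norm defines $\mu_{|p|}$ and $\dist_{|p|}$. An approximation algorithm with factor $c$ returns an alignment whose cost is at most $c$ times the optimum. As in~\cite{GG}, the \emph{maximum mismatch count} of $\pi$ is
\[
\MMC(\pi):=\max_{v\in V(G)}\big|\pi(N_G(v))\,\triangle\,N_H(\pi(v))\big|=\mu_1(\pi).
\]
The first part of the next lemma is from~\cite{GG}. All parts are proved in Appendix~\ref{apx:prel}.

\begin{lemma}\label{lem:norms}
Let $\pi$ be an alignment from $G$ to $H$, let $k=\MMC(\pi)$, and let $1\le p\le\infty$.
\begin{enumerate}
\item $k^\alpha\le\mu_p(\pi)\le\mu_{|p|}(\pi)\le k$.
\item $\mu_2(\pi)\le\mu_p(\pi)$.
\item If $G$ and $H$ are forests, then $\mu_{|p|}(\pi)\le4k^\alpha$.
\end{enumerate}
\end{lemma}

\begin{definition}
A \emph{sparse system} is a set of equations $\sum_{x\in e}x=b_e$, where $e$ is a set of two to six variables and $b_e\in\{0,1,2,3\}$. Every variable must occur in two or three equations, and no two variables may occur in exactly the same equations.
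\end{definition}

In Appendix~\ref{apx:prel} we derive the following from the theorem of Hair and Sahai.

\begin{lemma}\label{lem:sparse}
There is a constant $0<\varepsilon<1$ such that, unless $\PNP$, no polynomial time algorithm distinguishes the following cases for a sparse system with $s$ variables.
\begin{description}
\item[YES:] There is a solution in $\{0,1\}^s$.
\item[NO:] There is no solution $\xi\in\Z^s$ with $\|\xi\|_\infty\le s^\varepsilon$.
\end{description}
\end{lemma}

When reducing from this problem we may assume that $s$ exceeds any given constant.

\section{Local Similarity in Forests}\label{sec:sim}
Both bounds for trees use a relaxation that compares two subtrees and ignores what happens to the parts that are cut off. We write $\ch(u)$ for the set of children of a vertex $u$ in a rooted forest.

\begin{definition}
Let $r\ge0$ be an integer. By induction on the height of $u$, we call vertices $u,v$ of rooted forests \emph{$r$-similar}, written $u\sim_r v$, if there is a matching between $\ch(u)$ and $\ch(v)$ that consists of $r$-similar pairs and leaves at most $r$ vertices of each set unmatched. Such a matching is a \emph{witness}.
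\end{definition}

The relation $\sim_r$ is reflexive and symmetric, and it grows with $r$. If $u\sim_r v$, then $|\ch(u)|$ and $|\ch(v)|$ differ by at most $r$.

\begin{lemma}\label{lem:sim}
\leavevmode
\begin{enumerate}
\item If $u\sim_r v$ and $v\sim_{r'}w$, then $u\sim_{r+r'}w$.
\item The relation $\sim_r$ and witnesses for it can be computed in polynomial time.
\item If $\pi$ is an alignment between arbitrarily rooted forests and $\MMC(\pi)\le k$, then $u\sim_{k+1}\pi(u)$ for every vertex $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), compose the two witnesses and use induction on the height of $u$. For (2), proceed bottom-up and compute a maximum bipartite matching for each pair $u,v$, as in the classical algorithm for subtree isomorphism~\cite{Matula}.

For (3), match $x\in\ch(u)$ with $\pi(x)$ whenever $\pi(x)\in\ch(\pi(u))$. By induction these pairs are $(k+1)$-similar. If $x$ stays unmatched, then the edge $ux$ is mismatched or $\pi(x)$ is the parent of $\pi(u)$. So at most $k+1$ children of $u$ stay unmatched. The same argument applies to $\pi(u)$.
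\end{proof}

\section{Inapproximability for Trees}\label{sec:hard}
We first represent integers by trees, so that consecutive integers are cheap to align and distant integers are expensive to align. The construction is in Appendix~\ref{apx:hard}.

\begin{lemma}\label{lem:labels}
Given integers $W\ge2$ and $Z\ge1$, one can construct in time polynomial in $W$ and $Z$ rooted trees $P_0,\dots,P_{Z-1}$ of order $O(W^4Z)$ with the following properties.
\begin{enumerate}
\item Each root has $2W^2+W$ children. Every other vertex has at most $W^2$ children.
\item One of $P_z,P_{z+1}$ is obtained from the other by deleting leaves, no two of which have the same parent.
\item If the roots of $P_z$ and $P_{z'}$ are $(W-1)$-similar, then $|z-z'|<2W$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:treegap}
Let $\gamma:=\varepsilon/13$, and let $d$ be a degree bound with $10^6\le d(n)\le n^\gamma$ for all large $n$. Unless $\PNP$, no polynomial time algorithm distinguishes
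\[
\dist_1(T_1,T_2)\le10\qquad\text{from}\qquad\dist_1(T_1,T_2)\ge\sqrt d/10
\]
for trees $T_1,T_2$ of order $n$ and maximum degree at most $d=d(n)$.
\end{theorem}
\begin{proof}
Given a sparse system with $s$ variables, put
\[
n:=s^{13},\qquad d:=d(n),\qquad W:=\lfloor\sqrt{d/76}\rfloor,\qquad m:=4W,\qquad \ell:=25W^2.
\]
Note that $2W\le d\le s^\varepsilon$. Number the equations from $0$. To the $i$-th equation $e$ assign the integer interval $I_e:=[2im\ell,\,(2i+1)m\ell-1]$. We use the trees of Lemma~\ref{lem:labels}, with $Z=O(sW^3)$ large enough to cover all these intervals. The root of a copy of $P_z$ is called a \emph{point} at \emph{position} $z$.

We build two rooted forests $F_1,F_2$. For every variable $x$ and every $j\in\Z_m$, both forests contain a root $(x,j)$, called a \emph{hub}. For every equation $e\ni x$ and every $z\in I_e$ with $z\equiv j\pmod m$, this hub has a new point at position $z$ as a child. Thus it has $\ell$ children in each such interval. In addition, for every equation $e$ we add $b_e$ \emph{spare} points without a parent to each forest. Their position is $\min I_e$ in $F_1$ and $\max I_e$ in $F_2$.

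So far both forests have order $O(s^2W^{10})$, which is at most $n$ for large $s$. We pad them to order $n$ with isolated vertices. The tree $T_i$ is obtained by adding a path through all roots of $F_i$. Its maximum degree is at most $3\ell+2\le d$. The two paths change the $\MMC$ of any alignment by at most $4$, and $W-5\ge\sqrt d/10$. It therefore suffices to show that $\dist_1(F_1,F_2)\le6$ in the YES case and $\dist_1(F_1,F_2)\ge W-1$ in the NO case.

Intuitively, the value of $x$ is the amount by which its hubs are rotated. Rotating them moves points along $I_e$ for each $e\ni x$, and the spare points prescribe the total movement.

\medskip\noindent\emph{The YES case.}
Let $\xi$ be a $0/1$ solution. We pair the hub $(x,j)$ of $F_1$ with the hub $(x,j+\xi_x)$ of $F_2$. If $\xi_x=0$, their components are isomorphic.

If $\xi_x=1$, then for each $e\ni x$ we detach the child of $(x,m-1)$ at position $\max I_e$ in $F_1$, and the child of $(x,0)$ at position $\min I_e$ in $F_2$. The remaining children of paired hubs correspond under $z\mapsto z+1$. By Lemma~\ref{lem:labels}(2) we can make corresponding subtrees isomorphic by detaching at most one leaf from each vertex.

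Since $\sum_{x\in e}\xi_x=b_e$, each forest now has $b_e$ parentless points at position $\min I_e$ and $b_e$ at position $\max I_e$, with intact subtrees. All components not yet considered are isolated vertices. The two resulting forests have the same order, so they are isomorphic. Every vertex has lost at most three edges, so an isomorphism between them is an alignment from $F_1$ to $F_2$ with $\MMC$ at most $6$.

\medskip\noindent\emph{The NO case.}
Suppose that $\pi$ is an alignment from $F_1$ to $F_2$ with $\MMC(\pi)\le W-2$. By Lemma~\ref{lem:sim}(3), every vertex is $(W-1)$-similar to its image. Hubs have at least $50W^2$ children, points have $2W^2+W$, and all other vertices have at most $W^2$. Hence $\pi$ preserves these three classes.

The \emph{displacement} of a point is the position of its image minus its own position. By Lemma~\ref{lem:labels}(3) it lies strictly between $-2W$ and $2W$. In particular, $\pi$ maps the points of $F_1$ in $I_e$ bijectively to the points of $F_2$ in $I_e$. The positions in the two forests agree except for the spare points, so
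\begin{equation}\label{eq:total}
\text{the displacements of the points in $I_e$ sum to }b_e(m\ell-1).
\end{equation}

Let $\pi(x,j)=(x',j')$. This hub has fewer than $W<\ell$ mismatches, so $(x,j)$ and $(x',j')$ have children in the same intervals. As the system is sparse, $x'=x$. All but fewer than $W$ children of $(x,j)$ are mapped to children of $(x,j')$, and their displacements are congruent to $j'-j$ modulo $m$. Since $m=4W$, these displacements are all equal to one number $\delta(x,j)$. The map $j\mapsto j'$ permutes $\Z_m$, so
\[
\xi_x:=\frac1m\sum_{j\in\Z_m}\delta(x,j)
\]
is an integer. Moreover $|\xi_x|<2W\le s^\varepsilon$.

Fix an equation $e$. At most $6m$ hubs have children in $I_e$. For each such hub $(x,j)$, the displacements of these children sum to $\ell\,\delta(x,j)$, up to an error of at most $W\cdot4W$. The spare points contribute at most $6W$ in absolute value. Comparing with~\eqref{eq:total} gives
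\[
m\ell\,\Big|\sum_{x\in e}\xi_x-b_e\Big|\le24mW^2+6W+3<25mW^2=m\ell.
\]
By integrality, $\xi$ satisfies $e$. So $\xi$ solves the system, which is impossible in the NO case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If $\dist_1(T_1,T_2)\le10$, then $\dist_p$ and $\dist_{|p|}$ are at most $10$ by Lemma~\ref{lem:norms}(1). An algorithm with a factor smaller than $d^{\alpha/2}/100$ then returns an alignment $\pi$ with
$\MMC(\pi)^\alpha<d^{\alpha/2}/10\le(\sqrt d/10)^\alpha$.
Computing $\MMC(\pi)$ thus distinguishes the two cases of Theorem~\ref{thm:treegap}.
\end{proof}

\section{Approximability for Trees}\label{sec:alg}
The reduction above needs degree $\Theta(W^2)$ to create a gap of order $W$. The following algorithm shows that this quadratic loss is inherent once the degree is large.

\begin{theorem}\label{thm:alg}
Given forests $G,H$ of order $n$ and maximum degree at most $d$, where $2\le d\le n$, one can compute in polynomial time an alignment $\sigma$ with
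\[
\MMC(\sigma)\le O\Big(\sqrt d\cdot\min\Big\{\sqrt{\log n},\ \frac{\log n}{\log d}\Big\}\Big)\cdot\dist_1(G,H).
\]
\end{theorem}

Together with Lemma~\ref{lem:norms}(1) and (3), this implies Theorem~\ref{thm:main}(2).

Root both forests arbitrarily. We start with a bijection $\tau$ that maps every vertex to a similar one but need not preserve any edge. We then move most children to their correct parents, and let their descendants follow one generation at a time. To track the cost, we define for bijections $f,f'$ between the vertex sets of two rooted forests
\[
D(f',f):=\max_u\big|f'(\ch(u))\,\triangle\,\ch(f(u))\big|.
\]
The triangle inequality for symmetric differences, with the intermediate set $g'(\ch(f(u)))$, gives
\begin{equation}\label{eq:compose}
D(g'f',gf)\le D(g',g)+D(f',f).
\end{equation}
Since a vertex has at most one parent, we also have
\begin{equation}\label{eq:mmc}
\MMC(\sigma)\le D(\sigma,\sigma)+2.
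\end{equation}

The first step cuts long orbits into short ones, in the manner of Rokhlin's lemma (compare also~\cite{BGG}). We need the cuts to be spread evenly over the parents.

\begin{lemma}\label{lem:cycles}
Let $\kappa,N\ge1$ be integers, and let $\tau$ be an alignment with $u\sim_\kappa\tau(u)$ for all $u\in V(G)$. One can compute in polynomial time a permutation $g$ of $V(H)$ such that
\[
D(g\tau,\tau)\le2\kappa+2\lceil d/N\rceil
\]
and any two vertices on the same cycle of $g$ are $6N\kappa$-similar.
\end{lemma}
\begin{proof}
Choose a witness for each pair $u\sim_\kappa\tau(u)$. Distinct vertices have disjoint sets of children, so the union of these witnesses is a partial injection $\lambda$ from $V(G)$ to $V(H)$. For each $x$ in its domain, draw an arc from $\tau(x)$ to $\lambda(x)$, and call the parent of $x$ the \emph{owner} of this arc. Both ends of the arc are $\kappa$-similar to $x$, so they are $2\kappa$-similar to each other. The arcs partition $V(H)$ into directed paths and cycles, where we allow single vertices and loops.

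Divide each path and cycle into \emph{blocks} of $N$ consecutive arcs and one remainder of fewer than $N$ consecutive arcs. We want to select one arc from every block so that no vertex owns more than $\lceil d/N\rceil$ selected arcs. This is a flow problem from blocks to owners with integer capacities. Giving weight $1/N$ to every arc of every block is a fractional solution, because each vertex owns at most $d$ arcs. Hence an integral solution exists and can be found in polynomial time.

Delete the selected arcs. Every remaining component has fewer than $3N$ arcs, so its vertices are pairwise $6N\kappa$-similar by Lemma~\ref{lem:sim}(1). Close each path to a cycle, and let $g$ be the resulting permutation. For $x$ in the domain of $\lambda$ we have $g\tau(x)=\lambda(x)$ unless the arc of $x$ was selected. Thus for every $u$, the intersection of $g\tau(\ch(u))$ and $\ch(\tau(u))$ misses at most $\kappa+\lceil d/N\rceil$ elements of either set.
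\end{proof}

The second step passes a permutation on to the descendants. As in heavy path decompositions~\cite{ST}, leaving the largest subtrees behind limits the number of generations. An \emph{involution} is a permutation whose square is the identity.

\begin{lemma}\label{lem:lift}
Let $K\ge1$ be an integer, and let $h$ be the least integer with $(K+1)^h>n$. Let $\rho_0$ be an involution of $V(H)$ with $v\sim_r\rho_0(v)$ for all $v$. One can compute in polynomial time involutions $\rho_1,\dots,\rho_h$ such that $\rho_h$ is the identity and
\[
D(\rho_{j+1},\rho_j)\le2r+4K\qquad(0\le j<h).
\]
\end{lemma}
\begin{proof}
At each vertex, call the $K$ children with the largest subtrees \emph{heavy}, breaking ties arbitrarily. If there are fewer than $K$ children, all are heavy. The other children are \emph{light}. The subtree of a light child has at most $1/(K+1)$ times the order of the subtree of its parent.

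Suppose that $\rho_j$ is an involution with $v\sim_r\rho_j(v)$ for all $v$. For each unordered pair $\{v,v'\}$ of distinct vertices swapped by $\rho_j$, choose a witness for $v\sim_r v'$ and discard the at most $2K$ pairs that contain a heavy child. Let $\rho_{j+1}$ swap all retained pairs and fix every other vertex. The retained pairs are disjoint and $r$-similar, so the construction can be repeated.

If $\rho_j$ fixes $v$, then $\rho_{j+1}$ fixes all children of $v$. If $\rho_j$ swaps $v$ and $v'$, then the intersection of $\rho_{j+1}(\ch(v))$ and $\ch(v')$ misses at most $r+2K$ elements of either set. This proves the bound on $D$.

A vertex moved by $\rho_{j+1}$ is a light child of a vertex moved by $\rho_j$. A vertex moved by $\rho_h$ would therefore have an ancestor whose subtree has order at least $(K+1)^h>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
If the forests are isomorphic, we find and return an isomorphism. Otherwise we use Lemma~\ref{lem:sim}(2) and bipartite matching to compute the least $\kappa\ge1$ for which there is an alignment $\tau$ with $u\sim_\kappa\tau(u)$ for all $u$. By Lemma~\ref{lem:sim}(3),
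\[
\kappa\le\dist_1(G,H)+1\le2\dist_1(G,H).
\]

Let $N,K\ge1$ be parameters, and take $g$ from Lemma~\ref{lem:cycles}. A cyclic shift $i\mapsto i+1$ is the product of the reflections $i\mapsto1-i$ and $i\mapsto-i$. Hence $g=\rho_0\rho_0'$ for two involutions that preserve every cycle of $g$. Apply Lemma~\ref{lem:lift} to both, with $r=6N\kappa$, and put $g_j:=\rho_j\rho_j'$. Then $g_0=g$, the permutation $g_h$ is the identity, and $D(g_{j+1},g_j)\le24N\kappa+8K$ by~\eqref{eq:compose}.

Because $g_h$ is the identity, the following two products of $h+1$ factors define the same alignment:
\begin{align*}
\sigma&:=g_h\cdot g_{h-1}\cdots g_1\cdot(g_0\tau)\\
&\phantom{:}=g_{h-1}\cdot g_{h-2}\cdots g_0\cdot\tau.
\end{align*}
We compare them factor by factor. By~\eqref{eq:compose} and~\eqref{eq:mmc},
\[
\MMC(\sigma)\le2+D(g_0\tau,\tau)+\sum_{j=0}^{h-1}D(g_{j+1},g_j)=O\big(d/N+h(N\kappa+K)\big).
\]

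We return the better result of two parameter choices. For $K=N=\lceil\sqrt d\rceil$ we have $h=O(\log n/\log d)$, and the bound is $O(\kappa\sqrt d\log n/\log d)$. For $K=1$ we have $h\le1+\log n$, and we take $N=\lceil\sqrt{d/h}\rceil$. If $h\le d$, the bound is $O(\kappa\sqrt{dh})$. If $h>d$, then every alignment has $\MMC$ at most $2d\le2\sqrt{dh}$.
\end{proof}

\section{Inapproximability for Bounded-Degree Graphs}\label{sec:graphs}
A star of $d$ mismatched edges has spectral norm only $\sqrt d$. To obtain a gap of order $d$ for all $p$, we force a dense block of mismatches. By Lemma~\ref{lem:norms}(1) and (2), the next statement implies Theorem~\ref{thm:graphs}.

\begin{theorem}\label{thm:graphgap}
Fix $d\ge10^6$, and let $q$ be the power of two with $d/22<q\le d/11$. Unless $\PNP$, no polynomial time algorithm distinguishes
\[
\dist_1(G_1,G_2)\le2\qquad\text{from}\qquad\dist_2(G_1,G_2)>q/10^4
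\]
for graphs $G_1,G_2$ of the same order and maximum degree at most $d$.
\end{theorem}
\begin{proof}
Take a sparse system with $s^\varepsilon\ge q$, and put $w:=q/32$. In this proof $\|\cdot\|$ is the Euclidean or spectral norm. We construct the graphs in three steps, each of which takes polynomial time.

\medskip\noindent\emph{Equations modulo $q$.}
We define vertex-colored graphs $X_1,X_2$ that differ only in their colors. For each variable $x$ there are vertices $(x,i)$, $i\in\Z_q$, of color $x$. We join $(x,i)$ to $(x,i+1)$ by a path whose two inner vertices have the colors ``first'' and ``second'', in this order. There is also a cycle on vertices $(x^*,i)$, $i\in\Z_q$, each of which has a color of its own.

For each equation $e$ there is a vertex for every $a\in\Z_q^e$. It has color $(e,1)$ in $X_1$ if $\sum_{x\in e}a_x=0$, and color $(e,1)$ in $X_2$ if $\sum_{x\in e}a_x=b_e$. Otherwise it has color $(e,0)$. For each $x\in e$ choose a chain of subgroups
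\[
\{0\}=\Lambda_0<\Lambda_1<\dots<\Lambda_k=\{a\in\Z_q^e\mid a_x=0\}
\]
in which each has index two in the next. Identify the cosets of $\Lambda_0$ with the vertices $a$, and the coset $\{a\mid a_x=i\}$ of $\Lambda_k$ with $(x,i)$. For $0<j<k$, the cosets of $\Lambda_j$ are new vertices of color $(e,x,j)$. For $0\le j<k$, join each coset of $\Lambda_j$ to the coset of $\Lambda_{j+1}$ containing it. All degrees are between $2$ and $8$.

A color-preserving isomorphism from $X_1$ to $X_2$ fixes every $(x^*,i)$ and acts as $(x,i)\mapsto(x,i+\xi_x)$ for some vector $\xi$ over $\Z_q$. The path from $a$ through the colors $(e,x,1),(e,x,2),\dots$ ends in $(x,a_x)$, so $a$ must be mapped to $a+\xi|_e$. The colors $(e,1)$ then show that $\xi$ solves the system modulo $q$. Conversely, translation by any solution modulo $q$ is a color-preserving isomorphism.

\medskip\noindent\emph{Removing the colors.}
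Number the colors $1,2,\dots$, and attach a path of length $c$ to each vertex of color $c$. Then attach one new leaf to every vertex. This turns $X_t$, for $t=1,2$, into an uncolored graph $Y_t$ of maximum degree at most $10$. Corresponding color classes have equal sizes, so $Y_1$ and $Y_2$ have the same order. Repeatedly removing leaves from $Y_t$ recovers $X_t$, and the tree hanging from a vertex of $X_t$ determines its color. So the isomorphisms from $Y_1$ to $Y_2$ restrict to exactly the color-preserving isomorphisms from $X_1$ to $X_2$.

Because of the new leaves, the adjacency matrix $C_t$ of $Y_t$ has the form
\[
C_t=\begin{pmatrix}C&I\\I&0\end{pmatrix},\qquad\text{with}\qquad C_t^{-1}=\begin{pmatrix}0&I\\I&-C\end{pmatrix}.
\]
Both matrices are symmetric with absolute row sums at most $10$. Hence $\|C_t\|,\|C_t^{-1}\|\le10$.

\medskip\noindent\emph{Penalizing large translations.}
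Let $R_t$ be the adjacency matrix of the graph on $V(Y_t)$ that joins $(x,i)$ to $(x^*,i+j)$ for all $x$, all $i$ and $0\le j<w$. This graph shares no edge with $Y_t$, and $\|R_t\|\le w$. Let $G_t$ be the graph on $V(Y_t)\times\{1,\dots,q\}$ with adjacency matrix
\[
A_t:=C_t\otimes J+R_t\otimes I,
\]
where $J$ is the $q\times q$ all-ones matrix. Its maximum degree is at most $10q+w\le d$. We call $\{v\}\times\{1,\dots,q\}$ the \emph{cloud} of $v$.

\medskip\noindent\emph{The YES case.}
A $0/1$ solution gives an isomorphism $\varphi$ from $Y_1$ to $Y_2$. The alignment $(v,i)\mapsto(\varphi(v),i)$ preserves the edges coming from $C_t$. Every nonempty neighborhood in $R_t$ is a cyclic interval, and it is shifted by at most one step. So the $\MMC$ is at most $2$.

\medskip\noindent\emph{The NO case.}
Suppose that some alignment has spectral cost at most $q/10^4$. We use it to identify the vertex sets of $G_1$ and $G_2$, so that $\|A_1-A_2\|\le q/10^4$. We first show that the two partitions into clouds almost agree, by an argument of Davis--Kahan type~\cite{DK}.

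Let the columns of $E_t$ be the indicator vectors of the clouds of $G_t$, scaled to unit length. Put $\Pi_t:=E_tE_t^{\mathsf T}$ and $M_t:=qC_t+R_t$. Then
\[
A_tE_t=E_tM_t,\qquad\|M_t\|\le11q,\qquad\|M_t^{-1}\|\le(q/10-w)^{-1}.
\]
The matrix $A_t$ commutes with the projection $\Pi_t$. On the kernel of $\Pi_t$ it has norm at most $w$, because $C_t\otimes J$ vanishes there. For $Q:=(I-\Pi_2)E_1$ we obtain
\[
\frac q{10^4}\ge\|(I-\Pi_2)(A_1-A_2)E_1\|=\|QM_1-A_2Q\|\ge\Big(\frac q{10}-2w\Big)\|Q\|=\frac{3q}{80}\|Q\|.
\]
Thus $\|Q\|^2\le\eta:=10^{-5}$.

The entries of $U:=E_2^{\mathsf T}E_1$ are the sizes of the intersections of clouds divided by $q$, so $U$ is doubly stochastic. Since $U^{\mathsf T}U=I-Q^{\mathsf T}Q$, the squares in each column of $U$ sum to at least $1-\eta$. Hence each column contains an entry that is at least $1-\eta$. These entries lie in distinct rows and define a bijection $\varphi\colon V(Y_1)\to V(Y_2)$. Let $\Phi$ be its permutation matrix. All absolute row and column sums of $U-\Phi$ are at most $2\eta$, so $\|U-\Phi\|\le2\eta$. From $E_2^{\mathsf T}(A_1-A_2)E_1=UM_1-M_2U$ we now get
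\begin{equation}\label{eq:quotient}
\|\Phi M_1\Phi^{\mathsf T}-M_2\|=\|\Phi M_1-M_2\Phi\|\le q/10^4+44\eta q<q/64.
\end{equation}

The entries of $M_t$ are $q$ on the edges of $Y_t$ and $0$ or $1$ elsewhere. So by~\eqref{eq:quotient}, $\varphi$ is an isomorphism from $Y_1$ to $Y_2$. It yields a solution $\xi$ modulo $q$, which we represent by integers $-q/2<\xi_x\le q/2$.

Suppose that $|\xi_x|\ge w$ for some $x$. Consider the rows $(x,i)$ with $0\le i<w/2$ and the columns $(x^*,i')$ with $w/2\le i'<w$. On this block $M_2$ is identically $1$. An entry of $\Phi M_1\Phi^{\mathsf T}$ in the block is nonzero only if $i'-i+\xi_x\equiv j\pmod q$ for some $0\le j<w$. This would make $\xi_x$ congruent to an integer of absolute value less than $w$, which is impossible. So the difference of the two matrices contains a block of norm $w/2=q/64$, contradicting~\eqref{eq:quotient}.

Therefore $\|\xi\|_\infty<w\le s^\varepsilon$. For every equation, $\sum_{x\in e}\xi_x-b_e$ is a multiple of $q$ of absolute value at most $6w+3<q$. So $\xi$ is a solution over the integers, which is impossible in the NO case.
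\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
Assuming $\mathsf P\ne\mathsf{NP}$, we have determined the approximability of operator norm distances up to constant factors in two settings. The optimal factor is $\Theta(d)$ on graphs of fixed maximum degree $d$, and it is $\Theta(d^{\alpha/2})$ on trees whose degree bound $d$ is a small power of their order.

On trees of fixed degree we have not determined the exponent. The lower bound is $\Omega(d^{\alpha/2})$, while our best upper bound independent of $n$ is $O(d^\alpha)$, which follows from an isomorphism test and Lemma~\ref{lem:norms}. The dependence on $n$ in Theorem~\ref{thm:alg} comes only from the number of generations in Lemma~\ref{lem:lift}. Whether it can be removed remains open, as does the optimal exponent of $n$ when the degree is unrestricted.

\begin{thebibliography}{99}
\bibitem{AKKV} V. Arvind, J. K\"obler, S. Kuhnert and Y. Vasudev. Approximate graph isomorphism. MFCS 2012.
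\bibitem{BGG} J. Breitung, T. Gervens and M. Grohe. Graph similarity meets optimal transport. arXiv:2611.05048, 2026.
\bibitem{BGP} J. Breitung, T. Gervens and J. P\"orzgen. Graph distortion distances, Gromov--Hausdorff and the hardness of Gromov--Wasserstein. arXiv:2610.16926, 2026.
\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12, 1992.
\bibitem{DGNN} A. Dahan, M. Grohe, D. Neuen and T. Novotn\'y. Robust graph isomorphism, quadratic assignment and VC dimension. arXiv:2604.12584, 2026.
\bibitem{DK} C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} 7, 1970.
\bibitem{Dinur} I. Dinur. Approximating $\mathrm{SVP}_\infty$ to within almost-polynomial factors is NP-hard. \emph{Theoret. Comput. Sci.} 285, 2002.
\bibitem{GG} T. Gervens and M. Grohe. Graph similarity based on matrix norms. MFCS 2022. arXiv:2207.00090.
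\bibitem{GMSS} O. Goldreich, D. Micciancio, S. Safra and J.-P. Seifert. Approximating shortest lattice vectors is not harder than approximating closest lattice vectors. \emph{Inform. Process. Lett.} 71, 1999.
\bibitem{Grohe} M. Grohe. Some thoughts on graph similarity. arXiv:2411.10182, 2024.
\bibitem{GRW} M. Grohe, G. Rattan and G. J. Woeginger. Graph similarity and approximate isomorphism. MFCS 2018. arXiv:1802.08509.
\bibitem{HS} I. M. Hair and A. Sahai. Polynomial-factor deterministic NP-hardness for SVP in every $\ell_p$ norm with $p>2$. arXiv:2608.14529, 2026.
\bibitem{HS2} I. M. Hair and A. Sahai. Resolving the hardness of approximation factor for the Euclidean shortest vector problem and more. arXiv:2612.12869, 2026.
\bibitem{Matula} D. W. Matula. Subtree isomorphism in $O(n^{5/2})$. \emph{Ann. Discrete Math.} 2, 1978.
\bibitem{OWWZ} R. O'Donnell, J. Wright, C. Wu and Y. Zhou. Hardness of robust graph isomorphism, Lasserre gaps, and asymmetry of random graphs. SODA 2014.
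\bibitem{ST} D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.} 26, 1983.
\end{thebibliography}

\appendix
\section{Appendix}
\subsection{Missing Proofs from Section~\ref{sec:prel}}\label{apx:prel}

\begin{proof}[Proof of Lemma~\ref{lem:norms}]
Let $M=A_{G^\pi}-A_H$ and $1/p+1/p'=1$. By symmetry and duality, $\|M\|_p=\|M\|_{p'}$. A column with $k$ nonzero entries shows that this number is at least $k^{1/p}$ and at least $k^{1/p'}$. Taking absolute values cannot decrease the norm. The Riesz--Thorin theorem gives $\|B\|_p\le\|B\|_1^{1/p}\|B\|_\infty^{1/p'}$ for every matrix $B$, which completes (1). It also gives $\|M\|_2^2\le\|M\|_p\|M\|_{p'}$, which is (2).

For (3), the mismatched edges form two forests of maximum degree at most $k$. After rooting such a forest, its adjacency matrix is $B+B^{\mathsf T}$, where the $0/1$ matrix $B$ has row sums at most $1$ and column sums at most $k$. Hence its norm is at most $k^{1/p}+k^{1/p'}\le2k^\alpha$.
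\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
We use the following case of~\cite[Theorem~1.1]{HS}. A deterministic polynomial time reduction maps a 3-CNF formula to linearly independent integer vectors $v_1,\dots,v_M$ and a radius $r>0$. If the formula is satisfiable, their lattice contains a nonzero vector of $\ell_\infty$-norm at most $r$. Otherwise all its nonzero vectors have $\ell_\infty$-norm greater than $M^{1/9}r$. Except for trivial formulas, the rank $M$ is at least the length of the formula~\cite[Section~4.1]{HS}. By scaling we may take $r$ to be an integer.

Following~\cite{GMSS}, for each $i\le M$ let $B$ be the matrix with columns $v_1,\dots,2v_i,\dots,v_M$, and let $t:=v_i$. The vectors $Bz-t$ with $z\in\Z^M$ are exactly the lattice vectors whose $i$-th coefficient is odd. They are nonzero, and a shortest nonzero vector has some odd coefficient. So for a satisfiable formula, $\|Bz-t\|_\infty\le r$ is solvable for some $i$. For an unsatisfiable formula, $\|Bz-t\|_\infty\le M^{1/9}r$ is solvable for no $i$.

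We convert each triple $(B,t,r)$ into a sparse system in polynomial time. By Cramer's rule there is a polynomially bounded $k$ such that $\|Bz-t\|_\infty\le r$ implies $\|z\|_\infty<2^k$. In the system $Bz-y=t$ substitute
\[
z_a=\sum_{0\le j<k}2^j(z_{aj}^+-z_{aj}^-),\qquad y_a=\sum_{0\le j\le\log r}2^j(y_{aj}^+-y_{aj}^-).
\]
The resulting system has two properties.
\begin{enumerate}
\item[(a)] If $\|Bz-t\|_\infty\le r$ is solvable, the system has a $0/1$ solution.
\item[(b)] An integer solution with entries of absolute value at most $L$ yields $z\in\Z^M$ with $\|Bz-t\|_\infty\le4Lr$.
\end{enumerate}
In the next two transformations, $0/1$ solutions extend to $0/1$ solutions, and integer solutions of the new system restrict to solutions of the old one. So (a) and (b) are preserved.

First, add two variables that are fixed to $0$ and $1$ by equations $u+u=0$ and $u'+u'=2$. Rearrange each original equation so that all coefficients and constants on both sides are nonnegative. Each term can then be written as a binary number whose digits are variables. Sum the terms on each side by ripple-carry adders, dropping no carry. A full adder with inputs $u_1,u_2,u_3$ is expressed by the equation $u_1+u_2+u_3=v+c+c$ with new variables $v,c$. For arbitrary integer values, these equations imply that the output digits, weighted by powers of two, add up to the value of that side. Pad the two outputs to the same length, and replace the original equation by the equalities between corresponding digits.

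Second, replace each variable $x$ by $x_1,\bar x_1,\dots,x_f,\bar x_f$, where $f$ is the larger of $2$ and the number of occurrences of $x$. Add the equations $x_j+\bar x_j=1$ and $\bar x_j+x_{j+1}=1$, with indices modulo $f$. They force all $x_j$ to have the same value, which we regard as the value of $x$. Replace the $j$-th occurrence of $x$ by $x_j$ if it is on a left-hand side, and by $1-\bar x_j$ otherwise. After moving all variables to the left, each equation has two to six distinct variables and a right-hand side in $\{0,1,2,3\}$. Each variable occurs in two of the added equations, which determine it, and in at most one further equation. So the system is sparse.

Each of the $M$ systems has $s\le M^c$ variables, for an absolute constant $c\ge1$. With $\varepsilon:=1/(10c)$ we have $4s^\varepsilon\le M^{1/9}$ for all sufficiently long formulas. A satisfiable formula thus gives at least one YES instance, and an unsatisfiable formula gives only NO instances. An algorithm distinguishing the two cases would decide 3-SAT.
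\end{proof}

For constant $d$, our reductions need only an arbitrarily large constant in place of $s^\varepsilon$. In that case the triple $(B,t,r)$ can be taken directly from Dinur's theorem~\cite{Dinur} that the closest vector problem in the $\ell_\infty$-norm is NP-hard to approximate within $M^{\Omega(1/\log\log M)}$.

\subsection{Missing Proofs from Section~\ref{sec:hard}}\label{apx:hard}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
For a sequence $a$ of nonnegative integers we define a rooted tree $S(a)$. For the empty sequence it is a root with $W$ leaves. The children of the root of $S(a_1,\dots,a_k)$ are $a_1$ leaves and the roots of $W$ copies of $S(a_2,\dots,a_k)$. For sequences $a,a'$ of the same length we claim:
\begin{equation}\label{eq:decode}
\text{if the roots of $S(a)$ and $S(a')$ are $(W-1)$-similar, then $|a_i-a'_i|<W$ for all $i$.}
\end{equation}
Counting children gives $|a_1-a_1'|<W$. A witness matches the root of at least one of the $W$ copies of $S(a_2,\dots,a_k)$. That root has at least $W$ children, so its partner is not a leaf. The partner is therefore the root of a copy of $S(a_2',\dots,a_k')$, and the claim follows by induction.

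Let $k$ be the least integer with $W^k>Z$. Let $c_0,c_1,\dots$ be a Hamiltonian path of the grid $\{0,\dots,W-1\}^k$, for example the reflected Gray code in base $W$. For $z=jW+i<Z$ with $0\le i<W$, define
\[
\psi(z):=(W-i)\,c_j+i\,c_{j+1},\qquad P_z:=S(2W^2,\psi(z)).
\]
The entries of $\psi(z)$ are at most $W(W-1)$, which gives (1). There are at most $2W^{k+1}$ non-leaves and $W^k\le WZ$, so the order is $O(W^4Z)$. The vectors $\psi(z)$ and $\psi(z+1)$ differ by $1$ in a single coordinate, which gives (2).

For (3), let $z'=j'W+i'$ with $0\le i'<W$, and suppose that $|z-z'|\ge2W$. Then $|j-j'|\ge2$, so the grid edges $c_jc_{j+1}$ and $c_{j'}c_{j'+1}$ have no common endpoint and are disjoint as line segments. Each is a product of closed intervals with integer endpoints, so in some coordinate their intervals are at distance at least $1$. These segments contain $\psi(z)/W$ and $\psi(z')/W$, respectively. Hence $\psi(z)$ and $\psi(z')$ differ by at least $W$ in that coordinate. By~\eqref{eq:decode}, the roots of $P_z$ and $P_{z'}$ are not $(W-1)$-similar.
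\end{proof}

\end{document}
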